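\documentclass[11pt,a4paper]{article}
\usepackage{indentfirst,amsfonts,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\newcommand{\F}{{\mathbb F}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\DDT}{{\rm DDT}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{The differential spectra of Niho type power functions with an integer or rational parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\bf Abstract:}
Let $q=2^m$ and let $F(x)=x^{s(q-1)+1}$ be a Niho type power function over $\F_{q^2}$. Its differential spectrum is known for the family $s=(2^k+1)^{-1}$ and, up to equivalence, for two further values of $s$. This paper treats all integer and rational $s$ together, by computing a monodromy group. For every integer $s\geq3$ and every $m\geq 10(s-1)^2\log_2(2s)$, the local differential uniformity of $F$ is $2(s-1)^2-4$ if $4\mid s$, or if $s\equiv3\pmod4$ and $m$ is even, and it is $2(s-1)^2$ otherwise. The main term of every entry of the differential spectrum is also determined. The same is done for all rational $s$, apart from one thin family in which two possibilities remain. As a consequence, the expected classification of the locally differentially $4$-uniform Niho type power functions holds for all parameters of height less than about $q^{1/30}$. Moreover, for each $\delta$, only finitely many rational $s$ outside the above family have local differential uniformity at most $\delta$ for infinitely many $m$.
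\end{quote}

\section{Introduction}

The resistance of an S-box to differential cryptanalysis \cite{BS} is measured by its difference distribution table \cite{Nyberg}. For a power function $F$ over $\F_{2^n}$, the whole table is determined by the numbers
\[\DDT_F(1,\beta)=\#\{x\in\F_{2^n}:F(x+1)+F(x)=\beta\}.\]
The differential spectrum \cite{BCC} lists the frequencies $\omega_i=\#\{\beta:\DDT_F(1,\beta)=i\}$. Since $\beta=0,1$ can be atypical, one also studies the local differential uniformity \cite{BCC1,BP}
\[\delta(F)=\max\{\DDT_F(1,\beta):\beta\notin\F_2\}.\]

Let $q=2^m$ and $F(x)=x^{s(q-1)+1}$ over $\F_{q^2}$. For these Niho type power functions, $\DDT_F(1,1)$ is known and is at least $q$ \cite{RR}. The other entries have been determined only in the cases in the upper part of Table \ref{tab1}, up to equivalence. Wang and Zhang \cite{WZ} proved that the family of Xie et al.\ \cite{Xie} contains every $F$ with $\delta(F)=2$, as conjectured in \cite{Xie,CLX}. Li, Xie, Xu, Yu and Zeng \cite{LXXYZ} settled the whole family $s=(2^k+1)^{-1}$. Their computations for $m\le10$ suggest that there is no $F$ with $\delta(F)=4$ beyond the known ones. To our knowledge, $\delta(F)$ was not known even for $s=4$.

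\begin{table}[!htb]\footnotesize
\caption{The local differential uniformity of $x^{s(q-1)+1}$ over $\F_{q^2}$}\label{tab1}
\centering
\begin{tabular}{llll}
\hline
$s$ & Condition & $\delta(F)$ & Refs.\\ \hline
$2$ & & $2$ & \cite{BCC1}\\
$(2^k+1)^{-1}$ & $\gcd(k,m)=1$ & $2$ & \cite{Xie}\\
$(2^k+1)^{-1}$ & $\gcd(k,m)=e$ & $2^e$ or $2^{2e}-2^e$ & \cite{LXXYZ}\\
$1/4$ & & $4$ or $6$ & \cite{LiYan}\\
$3$ & $m\geq4$ even & $4$ & \cite{YanLi}\\ \hline
any integer $s\geq3$ & $m$ large & $2(s-1)^2$ or $2(s-1)^2-4$ & Corollary \ref{cor.int}\\
any other rational $s$ & $m$ large & $2h$, $2h-2$ or $2h-4$ & Theorem \ref{thm.main}\\ \hline
\end{tabular}
\end{table}

In this paper, we consider an arbitrary parameter $s=a_0/(a_0+b_0)$ outside the family $(2^k+1)^{-1}$, and put $h=\binom{|a_0|}{2}+\binom{|b_0|}{2}$. We prove an upper bound for $\delta(F)$ that is valid for every $m$. It equals $2h$, $2h-2$ or $2h-4$, and is read off from a Jacobi symbol. We show that the bound is attained once $m$ exceeds an explicit threshold, and we determine the spectrum up to $O(q^{3/2})$. In one thin family of non-integer $s$, two possibilities are left open. A lower bound for $\delta(F)$ is already effective when $|a_0|+|b_0|$ is a small power of $q$, and in this range it proves the classification suggested in \cite{LXXYZ}. We do not prove that classification for parameters of large height.

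The proof identifies $\DDT_F(1,\beta)/2$ with a number of secants of the curve $(1:z^{a_0}:z^{b_0}:z^{a_0+b_0})$ through a point, and then computes the monodromy group of these secants. The first step extends a calculation in \cite{Xie}, and the associated point set in ${\rm PG}(3,q)$ appears in \cite{WZ}. Monodromy groups were applied to differential uniformity by Voloch \cite{Voloch} and by Aubry, Herbaut and Voloch \cite{AHV}. Those works concern polynomials of fixed degree, whereas a Niho exponent grows with the field. Our treatment of plane sections in Lemma \ref{lem.pairs} follows the method of Kadets \cite{Kadets}. The main new work concerns the secants, whose ramification is wild in characteristic two.

Section \ref{prel} fixes the notation and recalls some tools. Section \ref{sec.sec} translates the differential equation into geometry, and Section \ref{sec.mon} computes the monodromy group. Section \ref{sec.diff} derives the differential properties of $F$, and Section \ref{conc} concludes the paper.

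\section{Preliminaries}\label{prel}

Throughout, $\overline x=x^q$, $U=\mu_{q+1}$, and $\K$ is an algebraic closure of $\F_2$. We assume that $s\not\equiv0,1\pmod{q+1}$, so that $F$ is not linear.

\begin{defn}
Let $a,b$ be coprime positive integers, labelled so that $b$ is odd. The function $F$ has type $(a,b)$ if
\[(a_0+b_0)s\equiv a_0\pmod{q+1}\]
for some integers $a_0,b_0$ with $\{|a_0|,|b_0|\}=\{a,b\}$. The type is special if $\{a,b\}=\{1,2^k\}$ for some $k\geq0$. It is twin if $|a-b|=2$ and $8\mid a+b$.
\end{defn}

In this situation $a_0+b_0$ is invertible modulo $q+1$, and $q+1$ divides neither $a$ nor $b$. An integer $s\geq2$ has $\{a,b\}=\{s,s-1\}$. Since $-1\equiv2^m\pmod{q+1}$, the functions of special type are exactly those with $s\equiv(2^k+1)^{-1}$ for some $k\geq1$. We write $a=ra'$, where $r$ is a power of $2$ and $a'$ is odd, and define
\[h=\binom a2+\binom b2,\qquad
\chi=\begin{cases}\left(\frac{-q}{ab}\right),&\text{if $a$ is odd},\\[3pt]
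\left(\frac{-q}{b}\right),&\text{if }a\equiv0,2\pmod 8,\\[3pt]
(-1)^m\left(\frac{-q}{b}\right),&\text{if }a\equiv4,6\pmod8.\end{cases}\]
The Jacobi symbol $\chi$ depends on $m$ only through its parity.

\begin{lem}\label{lem.group}
{\rm (1)} {\rm(\cite[\S13]{Wielandt})} Suppose that a primitive group of degree $N$ has a subgroup that is transitive on $e\geq2$ points and fixes all other points. If $e\le3$ or $e<N/2$, then the group contains $A_N$. If $e=2$, then it is $S_N$.

{\rm (2)} {\rm(\cite[\S\S7.3--7.4]{Cameron})} A $3$-transitive group of odd degree $N\geq7$ is $4$-transitive unless $N-1$ is a power of $2$.
\end{lem}

Part (2) depends on the classification of finite simple groups. It is used only for $b=1$ and $a$ even.

\begin{lem}[Lemma 2.1 and Theorem 7.1, \cite{CM}]\label{lem.CM}
An affine variety of dimension $d$ and degree $D$ has at most $Dq^d$ points over $\F_q$. If it is absolutely irreducible, is defined over $\F_q$, and satisfies $d>0$ and $q>2(d+1)D^2$, then its number of points differs from $q^d$ by at most $D^2q^{d-1/2}+5D^{13/3}q^{d-1}$.
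\end{lem}

\begin{lem}\label{lem.Z}
Let $N$ be odd and $\gcd(c,N)=1$. The map $x\mapsto cx+c'$ of $\mathbb Z/N$ has sign $\left(\frac cN\right)$. So do the permutations it induces on ordered pairs and on unordered pairs of distinct elements.
\end{lem}

The first assertion is the Zolotarev--Frobenius lemma. For the second, observe that a transposition is odd on both kinds of pairs.

\section{The differential equation and the secants of a monomial curve}\label{sec.sec}

We regard a nonzero form $\Phi(X,Y)=c_0+c_1X+c_2Y+c_3XY$ as a point of $\PP^3$, and put
\[\Delta=c_0c_3+c_1c_2,\qquad \Phi_X(Y)=c_1+c_3Y,\qquad\Phi_Y(X)=c_2+c_3X.\]
The form is \emph{nondegenerate} if $\Delta\ne0$. On the curve $\Phi=0$ we have $\Phi_X\Phi_Y=\Delta$. Any two points of this curve satisfy
\begin{equation}\label{eq.id}
(X_1+X_2)\,\Phi_X(Y_1)\Phi_X(Y_2)=\Delta\,(Y_1+Y_2).
\end{equation}
By a \emph{solution} we mean a point $(z,w)\in\PP^1\times\PP^1$ with
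\begin{equation}\label{eq.sys}
f:=\Phi(z^a,w^b)=0,\qquad f^T:=\Phi(w^a,z^b)=0.
\end{equation}
Transposition $(z,w)\mapsto(w,z)$ permutes the solutions.

Let $P(t)=(1,t^a,t^b,t^{a+b})$ and $Z_\Phi=(c_3,c_2,c_1,c_0)$. The linear form $v_3+w^bv_1+z^av_2+z^aw^bv_0$ takes the value $(t^a+z^a)(t^b+w^b)$ at $P(t)$ and the value $f$ at $Z_\Phi$. For $z\ne w$ it is independent of its transpose, because $t\mapsto(t^a,t^b)$ is injective. Hence, for $z\ne w$,
\begin{equation}\label{eq.sec}
(z,w)\text{ is a solution}\iff Z_\Phi\text{ lies in the span of $P(z)$ and $P(w)$}.
\end{equation}
We then call $\{z,w\}$ a \emph{secant} of $\Phi$. The curve $P$ lies on the quadric $v_0v_3=v_1v_2$, and $Z_\Phi$ lies on this quadric only if $\Delta=0$. Thus distinct secants of a nondegenerate form are disjoint and span distinct lines.

We give $\PP^1$ and $\PP^3$ the $\F_q$-structures whose Frobenius maps are
\[z\mapsto z^{-q},\qquad(c_0:c_1:c_2:c_3)\mapsto(c_3^q:c_2^q:c_1^q:c_0^q).\]
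They are compatible with \eqref{eq.sys}. The rational points of $\PP^1$ form $U$. Those of $\PP^3$ are the \emph{unitary} forms, for which $c_3=\overline{c}_0$ and $c_2=\overline c_1$. For a unitary form, let $\nu(\Phi)$ be the number of solutions in $U^2$ with $z\ne w$.

\begin{lem}\label{lem.red}
Let $F$ have type $(a,b)$. There is a $(q+1)$-to-one map $\Phi\mapsto\beta$ from the unitary forms with $c_0c_1c_2c_3\ne0$ onto $\F_{q^2}^*$ with the following properties.

{\rm(1)} $\Delta=0$ if and only if $\beta\in U$.

{\rm(2)} If $\beta\ne1$, then $\DDT_F(1,\beta)=\nu(\Phi)$.

{\rm(3)} If $\beta\in U\setminus\{1\}$, then $\nu(\Phi)\le a_1(a_1-1)+b_1(b_1-1)$, where $a_1=\gcd(a,q+1)$ and $b_1=\gcd(b,q+1)$.
\end{lem}

\begin{proof}
Inverting or interchanging $X$ and $Y$ permutes the coefficients of $\Phi$ and preserves $\Delta$ and unitarity. So in this proof we may replace $(a,b)$ by $(a_0,b_0)$. Rescaling $z$ and $w$ by a common $\lambda\in U$ multiplies $c_3/c_0\in U$ by $\lambda^{a+b}$. Exactly one $\lambda$ therefore brings $\Phi$ to the shape $1+\overline\beta X+\beta Y+XY$. This defines $\beta$, and (1) follows from $\Delta=1+\beta\overline\beta$.

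Let $\beta\neq1$ and $F(x)+F(x+1)=\beta$. Then $x\notin\F_q$. There are unique $z,w\in U$ with
\begin{equation}\label{eq.zw}
\overline x=xz^{a+b},\qquad \overline x+1=(x+1)w^{a+b},
\end{equation}
and $z\ne w$ because $x\notin\F_q$. Now $F(x)=xz^a$ and $\overline{F(x)}=xz^b$, and similarly for $x+1$. Hence
\begin{equation}\label{eq.lin}
xP(z)+(x+1)P(w)=(1,\beta,\overline\beta,1),
\end{equation}
and $(z,w)$ is a solution by \eqref{eq.sec}.

Conversely, a solution in $U^2$ with $z\ne w$ determines a unique $x\in\F_{q^2}$ satisfying \eqref{eq.lin}. Conjugating \eqref{eq.lin} and reversing the order of the coordinates gives \eqref{eq.zw}, since $P(z)$ and $P(w)$ are independent. Also $x\notin\F_2$, since $\beta\ne1$. So $x$ solves the differential equation and gives back $(z,w)$. This proves (2).

If $\beta\in U\setminus\{1\}$, then $\Phi=(X+\beta)(Y+\overline\beta)$. No $z\in U$ satisfies both $z^a=\beta$ and $z^b=\overline\beta$. Every solution in $U^2$ thus has $z^a=w^a=\beta$ or $z^b=w^b=\overline\beta$, which gives (3).
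\end{proof}

From now on, $(a,b)$ is a non-special type.

\begin{lem}\label{lem.simple}
Let $\Phi$ be a nondegenerate form over an algebraically closed field of characteristic $2$. There are $a^2+b^2$ solutions, counted with multiplicity. If $a$ is even, every solution with $z,w\ne0,\infty$ is simple. If $a$ is odd, such a solution with $z\ne w$ is simple unless $z^{a+b}=w^{a+b}$ or $z^{a-b}=w^{a-b}$.
\end{lem}

\begin{proof}
On a component of $f=0$ of bidegree $(a_2,b_2)$, the functions $z^a$ and $w^b$ have the same degree, so $ab_2=ba_2$. Hence $f$ is irreducible, of bidegree $(a,b)\neq(b,a)$, and B\'ezout's theorem gives the count. The Jacobian determinant of $(f,f^T)$, multiplied by $zw$, is
\[a^2(zw)^a\Phi_X(z^b)\Phi_X(w^b)+b^2(zw)^b\Phi_Y(z^a)\Phi_Y(w^a).\]
It is nonzero if $a$ is even. If $a$ is odd, \eqref{eq.id} and its analogue for $\Phi_Y$ show that it vanishes exactly when $\zeta=z/w$ satisfies $\zeta^a+\zeta^{-a}=\zeta^b+\zeta^{-b}$.
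\end{proof}

If $x_0y_0\neq0$ and $x_0^b\ne y_0^a$, then the solutions for the degenerate form $(X+x_0)(Y+y_0)$ are
\begin{equation}\label{eq.deg}
z^a=w^a=x_0\ \ (\text{multiplicity }r^2),\qquad z^b=w^b=y_0\ \ (\text{multiplicity }1).
\end{equation}

The diagonal accounts for $a+b$ solutions, namely the roots of $\Phi(z^a,z^b)$. Let $\X\subset\PP^1\times\PP^1\times\PP^3$ be the residual scheme, defined locally by
\[f=(f+f^T)/(z+w)=0.\]
Over the forms with finitely many solutions, $\X\to\PP^3$ is finite and flat of degree $a^2+b^2-a-b=2h$. The two equations are independent linear conditions on $\Phi$ whenever $z\ne w$ or $z=w\in\K^*$. So $\X$ is smooth at all such points.

Let $\Omega\subset\PP^3$ be the open set of forms with exactly $h$ secants. Over $\Omega$ the map $\X\to\PP^3$ is \'etale. The set $\Omega$ is nonempty, by Lemma \ref{lem.simple} if $a$ is even and by \eqref{eq.deg} if $a$ is odd.

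\section{The monodromy group of the secants}\label{sec.mon}

The geometric monodromy group $G$ of $\X$ over $\Omega$ commutes with transposition, so
\[G\le W:=\F_2^h\rtimes S_h.\]
Let $\e_1$ be the sign of an element of $W$ on the $2h$ oriented secants, and let $\e_2$ be its sign on the $h$ secants. Let $\Gamma$ be the coset of $G$ in the arithmetic monodromy group over $\F_q$ that contains the Frobenius elements. The aim of this section is the following result.

\begin{thm}\label{thm.mon}
For a non-special type $(a,b)$, we have
\[G=\begin{cases}\ker\e_1\cap\ker\e_2,&\text{if }4\mid a,\\ \ker\e_2,&\text{if }a\equiv2\pmod4,\\ \ker\e_1,&\text{if $a$ is odd and $(a,b)$ is not twin}.\end{cases}\]
For a twin type, $G$ is $\ker\e_1$ or $\ker\e_1\cap\ker\e_2$. Whenever $\e_i$ is trivial on $G$, it takes the value $\chi$ on $\Gamma$.
\end{thm}

We will repeatedly use the following \emph{local principle}. Suppose that a generically \'etale cover of $\PP^3$ is finite and flat near $\Phi$, and that its total space is smooth at the points above $\Phi$. Then its monodromy group has a subgroup whose orbits correspond to these points, the orbit lengths being the multiplicities. Indeed, over the completed local ring at $\Phi$ the cover is a disjoint union of spectra of regular local rings, and these rings are domains.

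The next two lemmas describe the relevant degenerations for odd and even $a$.

\begin{lem}\label{lem.odd}
Let $a$ be odd, and let $2^v\geq4$ be the highest power of $2$ that divides one of $a\pm b$. Put $\Phi_c=X+Y+c(1+X)(1+Y)$. For all but finitely many $c\in\K$, the following hold. The polynomial $\Phi_c(z^a,z^b)$ has a double root at $1$, and its other roots are simple. The fibre of $\X$ contains $(1,1)$ with multiplicity $2^v$, and its other points are simple and off the diagonal.
\end{lem}

\begin{proof}
Put $\xi_j(z)=1/(1+z^j)$ and $\kappa=\xi_a+\xi_b$. Then
\[f=(1+z^a)(1+w^b)\big(\xi_a(z)+\xi_b(w)+c\big),\]
\[\kappa=\frac{z^a+z^b}{(1+z^a)(1+z^b)}=1+\frac{1+z^{a+b}}{(1+z^a)(1+z^b)}.\]
Thus $\kappa(1)\in\F_2$, and $\kappa+\kappa(1)$ vanishes to order $2^v-2$ at $1$. Moreover $z\kappa'=\kappa^2+\kappa$. This proves the first assertion for $c\notin\F_2$. Since $a$ and $b$ are odd, the diagonal points of $\X$ are exactly the multiple roots.

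A solution with $z\ne w$ satisfies $\kappa(z)=\kappa(w)$, and it is a solution for only one $c$. The expansion $\kappa=\sum_{i\ge1}(z^{ia}+z^{ib})$ shows that $\kappa(\zeta z)\neq\kappa(z)$ as functions when $\zeta\ne1$. Hence the exceptions in Lemma \ref{lem.simple}, and the solutions with a coordinate $0$ or $\infty$, occur for only finitely many $c$.

On the smooth branch $f=0$ through $(1,1)$, we have $f^T=(1+w^a)(1+z^b)(\kappa(z)+\kappa(w))$. So the required multiplicity is the order of $\kappa(z)+\kappa(w)$. For odd $j$, the function $\xi_j+\xi_1$ is regular at $1$, with value in $\F_2$. Put $y=z+z^{-1}=1/(\xi_1^2+\xi_1)$. It follows that
\[y(w)=y(z)+(c^2+c)y(z)^2+o(y(z)^2).\]
Since $\kappa(1/z)=\kappa(z)$, the function $\kappa+\kappa(1)$ is a power series in $y$, of odd order $2^{v-1}-1$. Therefore $\kappa(z)+\kappa(w)$ has the order of $y^{2^{v-1}}$, which is $2^v$.
\end{proof}

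Now let $a$ be even. Let $L\supset\K$ be an algebraically closed field with a non-archimedean absolute value, and write $x\approx y$ if $|x-y|<|y|$. Let $\Phi$ be a nondegenerate form over $L$ whose solutions all lie in $(L^*)^2$. We put two solutions in the same \emph{class} if their respective values of $z$, $w$, $\Phi_X(z^b)$ and $\Phi_X(w^b)$ are related by $\approx$. Given a class $B$ and a base point $(z,w)\in B$, put
\[\Lambda=\frac{\Delta w^{b-1}}{z^{a-r}\Phi_X(w^b)^2},\qquad\Lambda'=\frac{\Delta z^{b-1}}{w^{a-r}\Phi_X(z^b)^2}.\]
Choose $\rho$ with $\rho^{r^2-1}\approx\Lambda^r\Lambda'$, and let $\rho'=\rho^r/\Lambda$.

\begin{lem}\label{lem.class}
{\rm(1)} Each class has $1$ or $r^2$ elements. In the second case, the residue $x$ of $(z_1+z)/\rho$ is a coordinate that identifies $B$ with $\F_{r^2}$. These coordinates can be chosen so that transposition $B\to B^T$ is always $x\mapsto x^r$.

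{\rm(2)} A nontrivial translation of $B\cup B^T$ that commutes with transposition is even on the secants. It is also even on the oriented secants, unless $r=2$ and $B=B^T$, in which case it is odd on them and interchanges the two diagonal solutions in $B$.
\end{lem}

\begin{proof}
(1) For distinct $(z_1,w_1),(z_2,w_2)\in B$, identity \eqref{eq.id} gives
\[(z_1+z_2)^r\approx\Lambda(w_1+w_2),\qquad(w_1+w_2)^r\approx\Lambda'(z_1+z_2).\]
So $x$ is injective with values in $\F_{r^2}$, and the residue of $(w_1+w)/\rho'$ is $x^r$. If $B$ has two elements, then $|z_1+z_2|=|\rho|$ and $|w_1+w_2|=|\rho'|$. The definition of a class then gives
\[|\rho|<|z|,\quad|\rho'|<|w|,\quad|c_3z^{b-1}\rho|<|\Phi_X(z^b)|,\quad|c_3w^{b-1}\rho'|<|\Phi_X(w^b)|.\]
Write \eqref{eq.sys} for the point $(z+\rho x,w+\rho'y)$ by means of \eqref{eq.id}. After scaling, the two equations have integral coefficients and reduce to $x^r=y$ and $y^r=x$. By Hensel's lemma, $B$ has $r^2$ elements.

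If $B\ne B^T$, use $(w,z)$ and $\rho'$ for $B^T$. If $B=B^T$, then $\Lambda\approx\Lambda'$, and we take $\rho^{r-1}=\Lambda$. Transposition becomes an involution $x\mapsto x^r+c$. Thus $c\in\F_r$, so there is a fixed point, which we take as the base point.

(2) If $B\ne B^T$, the translation consists of $r^2/2$ transpositions of secants and of $r^2$ transpositions of oriented secants. If $B=B^T$, it is $x\mapsto x+c$ with $c\in\F_r^*$, and the oriented secants are the elements of $\F_{r^2}\setminus\F_r$. It consists of $r(r-1)/2$ transpositions of these. It fixes the $r/2$ secants with $x+x^r=c$, and so it consists of $r(r-2)/4$ transpositions of secants.
\end{proof}

For even $a$, we will apply this lemma to
\begin{equation}\label{eq.test}
\Phi=(X+\xi^a)(Y+1)+t\quad\text{over}\quad K=\K(\xi)((t)).
\end{equation}
Here $\Delta=t$ and $\Phi\in\Omega(K)$, so the absolute Galois group of $K$ acts through a subgroup of $G$. By \eqref{eq.deg}, there are $b^2$ solutions defined over $K$. The other solutions form Galois-stable classes $B_{\zeta\zeta'}$ of size $r^2$, where $\zeta,\zeta'\in\mu_{a'}$, and the members of $B_{\zeta\zeta'}$ reduce to $(\zeta\xi,\zeta'\xi)$.

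\begin{lem}\label{lem.pairs}
The group $G$ is transitive on ordered pairs of oriented secants whose underlying secants are distinct.
\end{lem}

\begin{proof}
Let $G_0$ be the monodromy group of the roots of $\Phi(z^a,z^b)$, that is, of the plane sections of the curve $P$. A nondegenerate form is determined by three distinct roots. So distinct $G_0$-orbits on triples give disjoint three-dimensional constructible subsets of $(\PP^1)^3$. There can be only one such subset, and hence $G_0$ is $3$-transitive.

We claim that $G_0$ is $4$-transitive. The incidence variety is a projective bundle over $\PP^1$, so the local principle applies. If $a$ is odd, Lemma \ref{lem.odd} gives a transposition. If $a$ is even and $b\geq3$, a general form with $c_0=0$ has a root of multiplicity $e=\min(a,b)<(a+b)/2$ at $0$, and its other roots are simple. In these cases the claim follows from Lemma \ref{lem.group}(1), since $e=2$ or $a+b\geq7$ in the second one. If $a$ is even and $b=1$, it follows from Lemma \ref{lem.group}(2).

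Two distinct secants of a general $\Phi$ give four distinct coplanar points of the curve. These points determine both their plane and the point $Z_\Phi$. Thus each $G$-orbit gives a three-dimensional constructible subset of the variety of planes with four marked points of intersection, and different orbits give disjoint subsets. This variety is quasi-finite over the space of planes, and by the claim it has only one three-dimensional component. Hence there is only one orbit.
\end{proof}

\begin{lem}\label{lem.alt}
The image $\overline G$ of $G$ in $S_h$ contains $A_h$.
\end{lem}

\begin{proof}
By Lemma \ref{lem.pairs}, $\overline G$ is $2$-transitive. We construct a subgroup as in Lemma \ref{lem.group}(1).

\textbf{Case 1:} $a$ is odd. Lemma \ref{lem.odd} gives $e=2^{v-1}\le(a+b)/2$. Either $e=2$, or $a+b\geq8$ and $h\geq(a+b)(a+b-2)/4>2e$.

\textbf{Case 2:} $a$ is even and $b\geq3$. Take $\Phi=1+X+Y+cXY$ with $c\ne0$ and $c^{a-b}\ne1$. The only solutions with a coordinate $0$ or $\infty$ are $(0,1)$ and $(1,0)$, and all other solutions are simple. Near $(0,1)$, the equation $f=0$ gives $w=1+(1+c)z^a+\cdots$. Then $f^T$ is the sum of $1+w^a$, of order $ar$, and of $z^b(1+cw^a)$, of order $b$. So the multiplicity is $e=\min(ar,b)$. If $b=3$, then $e=3$. If $b\geq5$, then $h>2b\geq2e$.

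\textbf{Case 3:} $a$ is even and $b=1$, so that $a'\geq3$. We use \eqref{eq.test}, and put $M=r^2-1$. For the class $B_{\zeta\zeta'}$ we may take
\[\rho^M=c\,\xi^i\,t^{r+1}(\zeta\xi+1)^{-2}(\zeta'\xi+1)^{-2r}\]
with suitable $c\in\K^*$ and $i\in\mathbb Z$. A Galois element $\gamma$ acts on this class by $x\mapsto(\gamma\rho/\rho)x+c'$.

The $M$-th roots of $t$, $\xi$ and the elements $\zeta\xi+1$ generate independent Kummer extensions of $K$. So there is an automorphism $\gamma_\zeta$ of odd order, of a sufficiently large finite Galois extension, that multiplies $(\zeta\xi+1)^{1/M}$ by a primitive $M$-th root of unity and fixes the other generators. On a class with neither index equal to $\zeta$, it is a translation of odd order, hence trivial. On a class with exactly one index equal to $\zeta$, it is an $M$-cycle with one fixed point.

Fix $\zeta_1\ne\zeta_2$. No solution in $B_{\zeta_1\zeta_2}$ is defined over $K$, because $|z+\zeta_1\xi|^r=|t|$. After replacing $\gamma_{\zeta_2}$ by a conjugate, we may therefore assume that $\gamma_{\zeta_1}$ and $\gamma_{\zeta_2}$ have different fixed points in this class. Their commutator is a nontrivial translation on $B_{\zeta_1\zeta_2}\cup B_{\zeta_2\zeta_1}$ and is trivial elsewhere. Its conjugates under the powers of $\gamma_{\zeta_1}$ give all nontrivial translations. Thus we may take $e=r^2$, and $h\geq\binom{3r}2>2e$.
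\end{proof}

We turn to the two signs. In the inertia group of a prime divisor of $\PP^3$, the wild subgroup has odd index, and its elements satisfy $\gamma x\approx x$ for all nonzero $x$.

\begin{lem}\label{lem.signeven}
If $a$ is even, then $\e_2$ is trivial on $G$. Moreover, $\e_1$ is trivial on $G$ if and only if $4\mid a$.
\end{lem}

\begin{proof}
Apply Lemma \ref{lem.class} to the generic form and the valuation of any prime divisor of $\PP^3$. Wild inertia preserves each class and acts on it by translations. So $\e_2$ is trivial on every inertia group, and so is $\e_1$ if $r\geq4$. By purity of the branch locus and the simple connectedness of $\PP^3_\K$ \cite[X.3, XI.1]{SGA}, these characters are trivial on $G$.

Let $r=2$, use \eqref{eq.test}, and put $z=\zeta\xi$. The two diagonal solutions in $B_{\zeta\zeta}$ have coordinates $z+u_1$ and $z+u_2$, where $u_1,u_2$ are the roots of a quadratic over $K$. We have
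\[u_1u_2\approx \frac{t}{z^{a-2}(z^b+1)},\qquad u_1+u_2\approx\Lambda\approx\frac{tz^{b-1}}{z^{a-2}(z^b+1)^2}.\]
The Artin--Schreier class of this quadratic is
\[\frac{u_1u_2}{(u_1+u_2)^2}\approx\frac{\xi^a}{t}\left(z^b+1+z^{-b}+z^{-2b}\right).\]
The sum of these classes over $\zeta\in\mu_{a'}$ has a simple pole at $t=0$, since $a'$ is odd. So some element of wild inertia interchanges an odd number of these pairs. It has $\e_1=-1$ by Lemma \ref{lem.class}(2).
\end{proof}

\begin{lem}\label{lem.signodd}
If $a$ is odd, then $\e_1$ is trivial on $G$. If in addition $(a,b)$ is not twin, then $\e_2$ is nontrivial on $G$.
\end{lem}

\begin{proof}
We adapt Berlekamp's discriminant \cite{Berlekamp}. Orient the secants of the generic form arbitrarily, and put
\[S=\sum_{\{z,w\}}\frac z{z+w},\qquad E=S^2+S=\sum_{\{z,w\}}\frac{zw}{(z+w)^2}.\]
An element of $G$ fixes $S$ exactly when $\e_1=1$ on it, and $E\in\K(\PP^3)$. It suffices to show that $E$ has no pole, for then $S\in\K$. Along a prime divisor, a term of $E$ has a pole only if $z\approx w$.

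If $z\approx w$ and $|z|<1$, the divisor is $c_0=0$. Then \eqref{eq.id}, applied to $(z^a,w^b)$ and $(w^a,z^b)$, gives $|z|^{a-1}=|z|^{b-1}$, which is impossible. The case $|z|>1$ is symmetric.

If $z\approx w$ and $|z|=1$, the divisor is the image $T$ of the surface $z=w$ in $\X$. On this surface $z^{a+b}=c_0/c_3$ and $z^{a-b}=c_2/c_1$. So its map to $T$ is purely inseparable of degree at most $2$, and a general point of $T$ arises from some $\Phi_c$ by rescaling $z$. By Lemma \ref{lem.odd}, the ramification index $e$ along this surface is at least $2^{v-1}$. Since $z+w$ is a uniformizer there, the $2^{v-1}$ terms of $E$ concerned have poles of order $2/e$. This is less than $1$ if $v\geq3$. If $v=2$, it is at most $1$, and the leading parts of the two terms cancel because wild inertia interchanges them. The order of $E$ along $T$ is an integer, so $E$ has no pole.

If $v=2$, then $\overline G$ contains a transposition by Lemma \ref{lem.odd}. Let $v\geq3$. Replacing $Y$ by $1/Y$ if necessary, we allow $b$ to be negative and assume that $a+b=2\ell$ and $a-b=2k$, with $\ell$ odd and $4\mid k$. If the type is not twin, then $|\ell|>1$. Choose $\zeta\ne1$ with $\zeta^\ell=1$, and let
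\[Z_\Phi=\lambda P(\zeta)+(1+\lambda)P(1)\]
for a general $\lambda\in\K$. Then $c_0=c_3=1$, while $c_1$ and $c_2$ are non-proportional polynomials of degree one in $\lambda$. We check that only $(\zeta,1)$ and $(1,\zeta)$ can be multiple points of the fibre of $\X$.

A solution with a coordinate $0$ or $\infty$ would give $c_i^{a}=c_j^{\pm b}$ with $i,j\in\{1,2\}$, which is impossible. A diagonal point would make $c_2/c_1$ an $\ell$-th root of unity, which is also impossible. A secant with $z^{a+b}=w^{a+b}$ has $z^\ell=w^\ell=1$. There are finitely many such pairs, and each of them other than $\{\zeta,1\}$ occurs for at most one $\lambda$. A secant with $z^{a-b}=w^{a-b}$ satisfies
\[w^{a-b}=c_2/c_1,\qquad1+\eta w^{a+b}+(1+\eta)c_1w^a=0,\]
where $\eta=(z/w)^a\ne1$ lies in a finite set. These equations fail at $\lambda=\infty$, where $w$ is a unit and $c_1$ has a pole. So they hold for only finitely many $\lambda$.

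Near $(\zeta,1)$, the fibre is defined by
\[Z_\Phi=\lambda_1(z^{-\ell},z^k,z^{-k},z^\ell)+\lambda_2(w^{-\ell},w^k,w^{-k},w^\ell)\]
in the unknowns $\lambda_1,\lambda_2,z,w$. Let $\mathfrak m$ be the maximal ideal of its local ring. Since $4\mid k$ and $\zeta^k\ne1$, the two middle coordinates give $\lambda_1\equiv\lambda$ and $\lambda_2\equiv1+\lambda$ modulo $\mathfrak m^4$. Write $z^\ell=1+u$ and $w^\ell=1+u'$. The outer coordinates give
\[\lambda u+(1+\lambda)u'\equiv\lambda u^2+(1+\lambda)u'^2\equiv0\pmod{\mathfrak m^3}.\]
Hence the multiplicity is exactly $2$, and $\overline G$ contains a transposition.
\end{proof}

\begin{lem}\label{lem.frob}
Some $\theta\in\Gamma$ satisfies $\e_2(\theta)=\chi$ and, unless $a\equiv2\pmod4$, also $\e_1(\theta)=\chi$.
\end{lem}

\begin{proof}
Choose $x_0\in U$ with $x_0^b\ne1$, and let $\Phi=(X+x_0)(Y+1)+t(XY+x_0)$. This is an $\F_q((t))$-point of $\Omega$. Let $\gamma$ be an automorphism of the algebraic closure of $\K((t))$ that acts on Laurent series by raising the coefficients to the $q$-th power. Then $\theta(z,w)=(1/\gamma z,1/\gamma w)$ belongs to $\Gamma$.

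The solutions reduce to those in \eqref{eq.deg}, and $\theta$ acts on the residues by $z\mapsto z^{-q}$. By Lemma \ref{lem.Z}, the part $z^b=w^b=1$ contributes $\left(\frac{-q}b\right)$ to both signs. If $a$ is odd, the other part contributes $\left(\frac{-q}a\right)$, and we are done.

Let $a$ be even. By Lemma \ref{lem.class}, the other part consists of triples $(\zeta,\zeta',x)$ with $\zeta^a=\zeta'^a=x_0$ and $x\in\F_{r^2}$. Transposition is $(\zeta,\zeta',x)\mapsto(\zeta',\zeta,x^r)$. From one class to the next, $\theta$ has the form $x\mapsto\lambda x^q+c$. Thus $\theta=\theta_1\theta_2\theta_3$, where $\theta_1$ is affine on each class, $\theta_2$ permutes the labels $\zeta$, and $\theta_3$ is $x\mapsto x^q$. All three commute with transposition.

The map $\theta_1$ is a product of translations and of scalings of odd order. By Lemma \ref{lem.class}(2), it has $\e_2=1$, and $\e_1=1$ if $r\geq4$.

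A transposition of two labels interchanges sets of oriented secants of even size, so it has $\e_1=1$. On the secants it consists of $(a'-2)r^2+\binom r2+\binom r2$ transpositions. The last two terms come from the two classes with equal labels that it interchanges, and from the class that carries both labels. Hence both signs are trivial on $\theta_2$.

Finally, $\theta_3$ is the $m$-th power of squaring. Recall that affine maps of $\F_2^i$ are even for $i\geq3$, so that squaring is odd on $\F_{2^i}$ only for $i=2$. The $\binom{a'}2$ pairs of classes with distinct labels therefore contribute to $\e_2$ only if $r=2$, and they never contribute to $\e_1$. In each of the $a'$ classes with equal labels, the secants correspond to the pairs
\[\left(x+x^r,\ x^{r+1}/(x+x^r)^2\right)\in\F_r^*\times\{y\in\F_r:{\rm Tr}_{\F_r/\F_2}(y)=1\}.\]
The sign of squaring on this product equals its sign on the second factor. That permutation is trivial for $r=2$, is a transposition for $r=4$, has order $3$ for $r=8$, and is even for $r\geq16$. On the oriented secants $\F_{r^2}\setminus\F_r$, with $r\geq4$, squaring is again odd only for $r=4$.

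So the relevant signs of $\theta_3$ are $(-1)^m$ if $r=4$, or if $r=2$ and $a'\equiv3\pmod4$, and they are $1$ otherwise. This agrees with the definition of $\chi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.mon}]
Let $A=G\cap\F_2^h$, and suppose that $A$ contains only constant vectors. On the stabilizer of two secants, consider the character that records whether exactly one of them is reversed. It factors through $\overline G$, and it is nontrivial by Lemma \ref{lem.pairs}. By Lemma \ref{lem.alt}, it must be the sign of $S_{h-2}$. So $\overline G=S_h$ and $h\geq4$. If $h=4$, the type is $(2,3)$, which contradicts Lemma \ref{lem.signeven}. If $h\geq5$, an odd element that fixes three secants would reverse exactly one out of each two of them, which is impossible.

Thus $A$ contains a nonconstant vector. Adding its image under a suitable $3$-cycle gives a vector of weight $2$. Hence $A$ contains all vectors of even weight. As $A_h$ has no quotient of order $2$, it follows that $G\supseteq\ker\e_1\cap\ker\e_2$. Lemmas \ref{lem.signeven}, \ref{lem.signodd} and \ref{lem.frob} complete the proof.
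\end{proof}

\section{The differential spectrum of $F(x)=x^{s(q-1)+1}$}\label{sec.diff}

For a non-special type, define $\tau_j=1$ for $0\le j\le h-2$, and
\[(\tau_{h-1},\tau_h)=\begin{cases}(1+\chi,\,2+2\chi),&\text{if }G=\ker\e_1\cap\ker\e_2,\\(1+\chi,\,1+\chi),&\text{if }G=\ker\e_2,\\(1,\,1+\chi),&\text{if }G=\ker\e_1,\end{cases}\]
where $G$ is given by Theorem \ref{thm.mon}. Also define
\[\delta^*=\begin{cases}2h,&\text{if }\chi=1,\\2h-2,&\text{if $\chi=-1$ and $a$ is odd},\\2h-4,&\text{if $\chi=-1$ and $a$ is even}.\end{cases}\]

\begin{thm}\label{thm.main}
Let $F(x)=x^{s(q-1)+1}$ over $\F_{q^2}$ have non-special type $(a,b)$.

{\rm(1)} For every $m$, we have $\delta(F)\le\delta^*$.

{\rm(2)} If $1\le j\le h$, $\tau_j>0$ and $q\geq(a+b+1)^{10j}$, then $\delta(F)\geq2j$.

{\rm(3)} If $q\geq(a+b+1)^{10h}$, then $\delta(F)=\delta^*$ when the type is not twin, and $\delta(F)\in\{2h-4,2h-2\}$ when it is twin.

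{\rm(4)} For $0\le i\le h$, with an implied constant that depends only on $(a,b)$,
\[\omega_{2i}=\frac{q^2}{2^i\,i!}\sum_{j=i}^h\frac{(-1/2)^{j-i}}{(j-i)!}\,\tau_j+O(q^{3/2}).\]
\end{thm}

\begin{proof}
(1) By Lemma \ref{lem.red}, we must bound $\nu(\Phi)$ for the unitary forms with nonzero coefficients and $\beta\neq1$. In all cases $\nu(\Phi)$ is even and at most $2h$, so we may assume that $\chi=-1$.

\textbf{Case 1:} $\Phi$ is degenerate. We apply Lemma \ref{lem.red}(3). If $a$ is odd, then $ab\nmid q+1$ because $\chi=-1$, and the bound there is less than $2h$. If $a=2$, then likewise $b\nmid q+1$, so $b_1\le b/3$. If $a\geq4$ is even, then $a_1\le a/2$. In both of these cases the bound is at most $2h-4$.

\textbf{Case 2:} $\Phi\in\Omega$ is nondegenerate. Then $\nu(\Phi)$ is the number of oriented secants fixed by an element of $\Gamma$. If $a$ is odd, this element has $\e_1=-1$, so it is not the identity. If $a$ is even, it has $\e_2=-1$, so it moves at least two secants.

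\textbf{Case 3:} $\Phi\notin\Omega$ is nondegenerate. Then $\nu(\Phi)<2h$. If $a$ is even, Lemma \ref{lem.simple} gives a multiple solution with a coordinate $0$ or $\infty$. It is off the diagonal, since $c_0c_3\ne0$. This solution and its transpose lie outside $U^2$, so $\nu(\Phi)\le2h-4$.

(2) Let $\X_j\to\Omega$ parametrize the ordered $j$-tuples of oriented secants whose underlying secants are distinct. The group $W$ is transitive on such tuples, with stabilizer $W_j=\F_2^{h-j}\rtimes S_{h-j}$. So the geometric components of $\X_j$ correspond to the cosets of the normal subgroup $GW_j$. The number of them defined over $\F_q$ is $\sum\e(\Gamma)$, summed over the characters $\e$ of $W/GW_j$. The linear characters of $W$ that are trivial on $W_j$ are $1$ if $j\le h-2$, are $1$ and $\e_2$ if $j=h-1$, and are all four if $j=h$. By Theorem \ref{thm.mon}, this number is $\tau_j$.

Suppose that $\tau_j>0$, and take a component defined over $\F_q$. Fix $\alpha\in\F_{q^2}\setminus\F_q$. Use the rational coordinates given by $z=(t+\alpha)/(t+\overline\alpha)$, together with a rational affine chart of $\PP^3$. The closure $V$ of the component in $\mathbb A^{3+2j}$ is a three-dimensional component of the zero set of $2j$ polynomials of degree at most $a+b+1$. So $\deg V\le D:=(a+b+1)^{2j}$.

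Discard the points of $V$ where $\Delta c_0c_1c_2c_3=0$ or where two of the $2j$ coordinates $t$ coincide. They lie on a hypersurface of degree at most $2j^2+6$ that does not contain $V$. By Lemma \ref{lem.CM}, the number of remaining $\F_q$-points is at least
\[q^3-D^2q^{5/2}-5D^{13/3}q^2-(2j^2+6)Dq^2.\]
This is positive, since $q\geq D^5$ and $D\geq25^j$. Any remaining point gives $\beta\notin U\cup\{0\}$ with $\DDT_F(1,\beta)\geq2j$.

(3) This follows from (1) and (2). For a twin type we have $ab\equiv7\pmod8$, and hence $\chi=-1$.

(4) By the Lang--Weil estimate, $\#\X_j(\F_q)=\tau_jq^3+O(q^{5/2})$. The degrees involved are bounded independently of $m$, as in (2). On the other hand,
\[\#\X_j(\F_q)=2^jj!\sum_{\Phi\in\Omega(\F_q)}\binom{\nu(\Phi)/2}{j}.\]
Only $O(q^2)$ unitary forms lie outside $\Omega$, are degenerate, or have a zero coefficient. So Lemma \ref{lem.red} gives
\[\sum_{i=j}^h\binom ij\omega_{2i}=\frac{\tau_j}{2^jj!}\,q^2+O(q^{3/2})\qquad(0\le j\le h).\]
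Binomial inversion completes the proof.
\end{proof}

\begin{cor}\label{cor.int}
Let $s\geq3$ be an integer and let $m\geq10(s-1)^2\log_2(2s)$. Then
\[\delta(F)=\begin{cases}2(s-1)^2-4,&\text{if $4\mid s$, or if $s\equiv3\pmod 4$ and $m$ is even},\\2(s-1)^2,&\text{otherwise}.\end{cases}\]
The right-hand side is an upper bound for $\delta(F)$ for every $m$ for which $F$ is not linear.
\end{cor}

\begin{proof}
Here $\{a,b\}=\{s,s-1\}$, so $a$ is even and $h=(s-1)^2$. Checking the eight residues of $s$ modulo $8$ gives $\chi=-1,\,1,\,1,\,-(-1)^m$ for $s\equiv0,1,2,3\pmod4$, respectively.
\end{proof}

\begin{cor}\label{cor.class}
Let $F$ have type $(a,b)$.

{\rm(1)} Suppose that $q\geq(a+b+1)^{30}$. Then $\delta(F)=4$ if and only if one of the following holds:

\quad{\rm(i)} $s\equiv(2^k+1)^{-1}\pmod{q+1}$ with $\gcd(k,m)=2$ and $\gcd(2^k-1,q+1)=5$;

\quad{\rm(ii)} $m$ is even, and $\{a,b\}$ is $\{1,3\}$ or $\{2,3\}$.

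{\rm(2)} Let $\delta$ be a positive even integer, and suppose that $q\geq(a+b+1)^{5\delta+10}$. If $\delta(F)\le\delta$, then the type is special or $a(a-1)+b(b-1)\le\delta+4$.
\end{cor}

\begin{proof}
Part (2) follows from Theorem \ref{thm.main}(2) with $j=\delta/2+1$.

For $s\equiv(2^k+1)^{-1}$ and $e=\gcd(k,m)$, it is proved in \cite{LXXYZ} that $\delta(F)=2^e$ if $\gcd(2^k-1,q+1)=2^e+1$, and that $\delta(F)=2^{2e}-2^e$ otherwise. This gives (i) and settles the special types. By (2), the only other types that can have $\delta(F)=4$ are $\{1,3\}$ and $\{2,3\}$. For both, $\chi=-(-1)^m$. Theorem \ref{thm.main} gives $\delta(F)=4$ for even $m$ and $\delta(F)\geq6$ for odd $m$.
\end{proof}

The functions in (ii) are $x^{q+3}$ and $x^{3q-2}$, up to conjugation and inversion of the exponent. So part (1) is the list suggested in \cite{LXXYZ}.

\begin{example}
Table \ref{tab2} lists some values of $\delta(F)$ for large $m$. Its first row agrees with \cite{LiYan}. For $s=3$ and even $m$, Theorem \ref{thm.main}(4) gives $(\omega_0,\omega_2,\omega_4)\sim\frac{q^2}8(5,2,1)$, in agreement with the exact spectrum in \cite{YanLi}. For $s=3$ and odd $m$, it gives
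\[(\omega_0,\omega_2,\omega_4,\omega_6,\omega_8)\sim\frac{q^2}{192}\,(113,68,6,4,1).\]
\begin{table}[!htb]
\caption{The value of $\delta(F)$ for large $m$}\label{tab2}
\centering
\begin{tabular}{lllll}
\hline
$s$ & $(a,b)$ & $h$ & $m$ even & $m$ odd\\ \hline
$1/4$ & $(1,3)$ & $3$ & $4$ & $6$\\
$3$ & $(2,3)$ & $4$ & $4$ & $8$\\
$4$ & $(4,3)$ & $9$ & $14$ & $14$\\
$-1/4$ & $(1,5)$ & $10$ & $20$ & $18$\\
$1/7$ & $(6,1)$ & $15$ & $30$ & $26$\\
$5$ & $(4,5)$ & $16$ & $32$ & $32$\\
$1/8$ & $(1,7)$ & $21$ & $40$ & $40$\\ \hline
\end{tabular}
\end{table}
\end{example}

\section{Conclusion}\label{conc}

We computed the monodromy group that governs the differential equation of a Niho type power function. Outside the family $s=(2^k+1)^{-1}$, it has index $2$ or $4$ in the group of all signed permutations of the secants. This gives the local differential uniformity for large $m$, and the main terms of the differential spectrum, for every integer $s$ and every rational $s$ that is not of twin type. It also explains the locally differentially $4$-uniform functions $x^{q+3}$ and $x^{3q-2}$: they have very few secants, and for even $m$ a sign prevents all of them from being rational.

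Two questions remain. For twin types, we have not decided whether $\e_2$ is trivial on $G$. More importantly, for a given $m$ most residues $s$ have no type with $a+b<q^{1/30}$. For these residues, the classification of the functions with $\delta(F)=4$ is still open.

\end{document}
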